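\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P_2(\mathbb R^d)}
\newcommand{\W}{\mathcal W_2}
\newcommand{\ep}{\varepsilon}
\newcommand{\m}{\mathsf m}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sgn}{sgn}

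\title[Regularized monotone flows without continuity assumptions]{Decay rates for regularized monotone flows of probability measures without continuity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wasserstein flows, monotone operators, contraction semigroups, Tikhonov regularization, relative entropy, Halpern iteration}
\subjclass[2020]{Primary 47H05; Secondary 47H20, 49Q22, 47J26}

\begin{document}

\begin{abstract}
Bo\c t, Dom\'inguez Corella and L\^e proved that Tikhonov regularization drives the flow of a monotone demicontinuous operator on the Wasserstein space to a Dirac mass, with metric speed $O(1/t)$ for the parameter $\alpha/t$, $\alpha\ge1$. Their hypotheses exclude diffusion. We prove convergence and decay rates for arbitrary monotone operators, which may be discontinuous, set-valued and partially defined, and for arbitrary strongly displacement convex regularizers, such as a relative entropy. Every solution converges to the equilibrium that minimizes the regularizer. For $\alpha>1$ the speed improves to $o(1/t)$, and this is optimal. For the quadratic regularizer we construct the regularized flow of every contraction semigroup, and show that it converges if and only if a stationary measure exists. Finally, we prove convergence of a Halpern-type scheme for arbitrary nonexpansive maps of the Wasserstein space. The proofs rest on a metric inequality between a curve and its time shifts, and on a splitting at Poisson times.
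\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, motivation, and contributions}
This section describes the problem and the results informally. Precise statements are collected in Section~\ref{s2} and proved in Section~\ref{s5}. Applications and counterexamples follow in Section~\ref{s6}.

\subsection{On Tikhonov regularization of mean-field dynamics}

\subsubsection*{Regularized monotone flows}
Consider a population with distribution $\mu_t\in\PP$ in which the agent at $x$ has velocity $-A_{\mu_t}(x)$. If $A$ is monotone along optimal couplings, two such populations never move apart in the Wasserstein distance $\W$, but they may circle an equilibrium forever. Tikhonov regularization suppresses the cycling by a slowly fading attraction to the origin:
\begin{equation}\label{tik}
\partial_t\mu_t-\dv\bigl((A_{\mu_t}+\ep(t)\,\id)\mu_t\bigr)=0 .
\end{equation}
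In Hilbert spaces, convergence to the zero of minimal norm for $\ep$ of bounded variation is due to Cominetti, Peypouquet and Sorin \cite{CPS}, and decay rates were obtained in \cite{SPR,BN}. Bo\c t, Dom\'inguez Corella and L\^e \cite[Theorem~2.18 and Corollary~2.19]{BDL} carried these results over to \eqref{tik} for operators that are single-valued, everywhere defined and demicontinuous. They showed that $\mu_t$ tends to the zero of least second moment, which is a Dirac mass. For $\ep(t)=\alpha/t$, they bounded the metric speed $|\mu'|(t)$ and the residual $\|A_{\mu_t}\|_{L^2(\mu_t)^d}$ by $O(t^{-\min\{\alpha,1\}})$.

\subsubsection*{What demicontinuity leaves out}
By a theorem of Cavagnari, Savar\'e and Sodini \cite{CSS2}, such an operator is monotone along \emph{all} couplings. Its flow is the image of a monotone flow in a Hilbert space of random variables, and it sends Dirac masses to Dirac masses. This rules out the Fokker--Planck and porous medium equations, as well as games played by agents subject to noise. A simple instance is the operator
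\begin{equation}\label{langevin}
A_\mu(x)=J(m_\mu-c)+(x-m_\mu)+\nabla\log\varrho(x),\qquad \mu=\varrho\,dx\in\mathcal P_2(\R^2),
\end{equation}
where $J$ is a quarter turn, $c\in\R^2$, and $m_\mu$ is the barycenter of $\mu$. Along its flow the barycenter circles $c$, so regularization is needed. But its only zero is a Gaussian, so an argument that goes through consensus cannot apply.

\subsection{Convergence and decay rates without continuity}

\subsubsection*{Arbitrary operators and regularizers}
Theorem~\ref{main} assumes only that $A$ is monotone along optimal couplings and has an equilibrium. It also allows the field $\id$ in \eqref{tik} to be replaced by a subgradient of any strongly displacement convex functional $\Psi$, and it requires less of $\ep$. Every solution converges in $\W$ to the equilibrium that minimizes $\Psi$. For $\ep(t)=\alpha/t$,
\[
|\mu'|(t)=O(t^{-\alpha})\quad\text{if }\alpha\le1,\qquad\qquad |\mu'|(t)=o(1/t)\quad\text{if }\alpha>1,
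\]
and neither estimate can be improved. When $\Psi$ is a relative entropy, the regularization is a fading noise and it selects the equilibrium of least relative entropy. For \eqref{tik} with $\alpha>1$ we also find the limit of $t$ times the residual (Corollary~\ref{residual}).

\subsubsection*{Contraction semigroups and nonexpansive maps}
For a general monotone operator even the unregularized equation may have no solution. We show that \eqref{tik} is well posed, in an integral sense, whenever there is an unregularized flow to perturb. Indeed, Theorem~\ref{semi} gives existence, uniqueness, convergence and rates for \emph{every} contraction semigroup on $\PP$, whether or not it comes from a velocity field. In discrete time, Theorem~\ref{halpern} extends the Halpern theorem of \cite{BDL} to all $\W$-nonexpansive maps and to general regularizers.

\subsubsection*{Limits of the results}
Two further extensions that one might hope for are false. Without demicontinuity only the tangential part of the residual, that is, the part which moves the measure, has to decay (Example~\ref{extan}). The Dirac anchor of the Halpern scheme cannot be replaced by an arbitrary measure (Example~\ref{exanchor}). We give no general existence theory for nonquadratic $\Psi$ in continuous time, where our results concern any solution that exists. The unregularized cocoercive flows of \cite{BDL} are not considered here.

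\section{Overview of the main results}\label{s2}

\subsection{Monotone operators and regularizers}
We write $\Gamma(\mu,\nu)$ and $\Gamma_o(\mu,\nu)$ for the sets of couplings and of optimal couplings of $\mu,\nu\in\PP$, and we abbreviate
\[
F(\mu,\nu):=\tfrac12\W^2(\mu,\nu),\qquad \m(\mu):=\W(\mu,\delta_0),\qquad Q(\mu):=\tfrac12\m(\mu)^2 .
\]

\begin{definition}
A set-valued operator on $\PP$ is a family $A=(A_\mu)_{\mu\in\PP}$ of possibly empty sets $A_\mu\subseteq L^2(\mu)^d$. It is monotone if, whenever $a\in A_\mu$ and $b\in A_\nu$, there is $\pi\in\Gamma_o(\mu,\nu)$ with
\begin{equation}\label{mono}
\int\langle a(x)-b(y),x-y\rangle\,d\pi(x,y)\ge0 .
\end{equation}
It is totally monotone if \eqref{mono} holds for all $\pi\in\Gamma(\mu,\nu)$.
\end{definition}

Up to sign, these are the two notions of dissipativity of \cite{CSS1,CSS2}. The operators treated in \cite{BDL} are totally monotone \cite[Proposition~2.5]{BDL}.

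\begin{definition}
A regularizer is a lower semicontinuous functional $\Psi:\PP\to[0,+\infty]$. For $\mu\in\dom\Psi:=\{\Psi<+\infty\}$, the set $\partial\Psi(\mu)$ consists of the fields $g\in L^2(\mu)^d$ such that
\begin{equation}\label{subgrad}
\Psi(\nu)\ge\Psi(\mu)+\int\langle g(x),y-x\rangle\,d\pi(x,y)+F(\mu,\nu)\quad\text{for all }\nu\in\PP,\ \pi\in\Gamma_o(\mu,\nu).
\end{equation}
For $\mu\notin\dom\Psi$ we set $\partial\Psi(\mu):=\varnothing$.
\end{definition}

This is the subgradient inequality of a functional that is $1$-convex along geodesics. For instance, $\id\in\partial Q(\mu)$. If $\Psi$ is the relative entropy with respect to the standard Gaussian and $\mu=\varrho\,dx$ has finite Fisher information, then $\id+\nabla\varrho/\varrho\in\partial\Psi(\mu)$; see \cite[Sections~10.1.1 and~10.4]{AGS}. Since $A$ need not be closed in any sense, we define its equilibria by a variational inequality of Minty type.

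\begin{definition}
A measure $\nu\in\dom\Psi$ is an equilibrium of $A$, written $\nu\in\eq_\Psi(A)$, if for every $\rho\in\dom\Psi$ and $b\in A_\rho$ there is $\pi\in\Gamma_o(\rho,\nu)$ with $\int\langle b(x),x-y\rangle\,d\pi(x,y)\ge0$.
\end{definition}

\begin{remark}\label{remeq}
Let $A$ be monotone. If $\nu\in\dom\Psi$ and $\dv(a\nu)=0$ for some $a\in A_\nu$, in particular if $0\in A_\nu$, then $\nu$ is an equilibrium. Conversely, a solution of the unregularized equation that starts at an equilibrium and stays in $\dom\Psi$ is constant. Both facts follow directly from Lemma~\ref{derivative}. So the equilibria are exactly the stationary states whenever the unregularized flow exists in $\dom\Psi$.
\end{remark}

\subsection{Regularized flows and long-time behavior}
Unless stated otherwise, $\ep:[t_0,+\infty)\to(0,+\infty)$ is locally absolutely continuous. Following \cite{BN,BDL}, put $\gamma(t):=\exp\int_{t_0}^t\ep$ and
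\[
R_1(t):=\frac1{\gamma(t)}\Bigl(1+\int_{t_0}^t|\dot\ep|\,\gamma\Bigr),\qquad
R_2(t):=\frac1{\gamma(t)}\Bigl(1+\int_{t_0}^t|\dot\ep+\ep^2|\,\gamma\Bigr),\qquad R:=\min\{R_1,R_2\}.
\]
Our assumption on the parameter is
\begin{equation}\label{H}
R_2(t)\longrightarrow0\quad\text{as }t\longrightarrow+\infty.\tag{H}
\end{equation}
It holds under the conditions $\ep\to0$, $\int\ep=+\infty$ and $\int|\dot\ep|<+\infty$ of \cite{BDL}, and also when the last of these is replaced by $\dot\ep/\ep\to0$; see Section~\ref{ssmeans}.

\begin{definition}
A locally absolutely continuous curve $\mu:[t_0,+\infty)\to\PP$ is a solution of
\begin{equation}\label{flow}
\partial_t\mu_t-\dv\bigl((a_t+\ep(t)g_t)\mu_t\bigr)=0,\qquad a_t\in A_{\mu_t},\quad g_t\in\partial\Psi(\mu_t),
\end{equation}
if $\partial_t\mu_t+\dv(v_t\mu_t)=0$ in the sense of distributions for a Borel field $v$ such that $t\mapsto\|v_t\|_{L^2(\mu_t)^d}$ is locally integrable on $[t_0,+\infty)$ and, for almost every $t$, one has $-v_t=a_t+\ep(t)g_t$ with $a_t,g_t$ as in \eqref{flow}.
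\end{definition}

Equation \eqref{tik} is the case $\Psi=Q$, $g_t=\id$. Asymptotic statements about $|\mu'|(t)$ and $a_t$ are understood outside a Lebesgue negligible set of times.

\begin{theorem}\label{main}
Let $A$ be a monotone set-valued operator and $\Psi$ a regularizer with $\eq_\Psi(A)\ne\varnothing$. Assume \eqref{H}, and let $\mu$ be a solution of \eqref{flow}.
\begin{enumerate}
\item There is $\mu^\circ\in\eq_\Psi(A)$ such that $\W(\mu_t,\mu^\circ)\to0$ as $t\to+\infty$, and
\begin{equation}\label{selection}
\Psi(\mu^\circ)+F(\mu^\circ,\nu)\le\Psi(\nu)\quad\text{for every }\nu\in\eq_\Psi(A).
\end{equation}
In particular, $\mu^\circ$ is the unique minimizer of $\Psi$ on $\eq_\Psi(A)$.
\item If $\Psi$ is finite and Lipschitz on bounded sets, then $|\mu'|(t)=O(R(t))$.
\item Let $t_0>0$ and $\ep(t)=\alpha/t$. Without any further assumption on $\Psi$, one has $|\mu'|(t)=O(t^{-\alpha})$ if $0<\alpha\le1$, and $|\mu'|(t)=o(1/t)$ if $\alpha>1$.
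\end{enumerate}
\end{theorem}

To state the residual estimates, let $\Pi_\mu$ be the orthogonal projection of $L^2(\mu)^d$ onto the tangent space at $\mu$, which is the closure of $\{\nabla\varphi:\varphi\in C_c^\infty(\R^d)\}$.

\begin{corollary}\label{residual}
In Theorem~\ref{main}, let $\Psi=Q$ and $g_t=\id$, and set $r(t):=\|\Pi_{\mu_t}a_t\|_{L^2(\mu_t)^d}$. Then
\[
r(t)=\ep(t)\,\m(\mu_t)+O(R(t))=O\bigl(R(t)+\ep(t)\bigr).
\]
If $\ep(t)=\alpha/t$ with $\alpha>1$, then $t\,r(t)\to\alpha\,\m(\mu^\circ)$. If $A$ is totally monotone, both statements also hold for $r(t):=\|a_t\|_{L^2(\mu_t)^d}$.
\end{corollary}

\begin{remark}
These results contain \cite[Theorem~2.18]{BDL}. To identify the limit in that setting, take $\nu\in\eq_Q(A)$ and test with $\rho=\delta_x$. This gives $\langle A_{\delta_x}(x),x-m_\nu\rangle\ge0$ for all $x$. Since $x\mapsto A_{\delta_x}(x)$ is then continuous, it vanishes at $m_\nu$. Thus $\delta_{m_\nu}$ is a zero, and $\mu^\circ$ is the Dirac zero nearest to the origin. The rates in Theorem~\ref{main}(iii) are optimal already for the operators of \cite{BDL}; see Example~\ref{exsharp}.
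\end{remark}

\begin{remark}
Selection by a vanishing convex term is classical in Hilbert spaces \cite{At,ACC}. For Lasry--Lions monotone games, a static relative entropy penalty is used for this purpose in \cite{BEVZ}. Velocities of order $o(1/t)$ are known for a second-order system in Hilbert spaces \cite{BCN}. We know of no earlier convergence theorem for \eqref{tik} under monotonicity along optimal couplings alone.
\end{remark}

\subsection{Regularization of contraction semigroups}
Let $D_\lambda\mu:=(\lambda\,\id)_\#\mu$. Fix a nonempty closed set $X\subseteq\PP$ with $D_\lambda X\subseteq X$ for $\lambda\in(0,1)$, for example $X=\PP$. A \emph{contraction semigroup} on $X$ is a family $(S_t)_{t\ge0}$ of $1$-Lipschitz self-maps of $X$ with $S_0=\id$, $S_{t+s}=S_tS_s$ and continuous orbits. Its set of stationary measures is $\fix(S)$, and its residual is
\[
|S|(\mu):=\limsup_{h\searrow0}\frac{\W(S_h\mu,\mu)}h\in[0,+\infty].
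\]
Examples are the gradient flows of \cite[Chapter~11]{AGS}, the dissipative evolutions of \cite{CSS1,CHS}, and the homogeneous Boltzmann equation for Maxwellian molecules \cite{Ta}. The following notion is modeled on B\'enilan's integral solutions \cite{Be}. Put
\[
H(\mu,\nu):=F(\mu,\nu)+Q(\mu)-Q(\nu)=\int\langle x,x-y\rangle\,d\pi(x,y),\qquad\pi\in\Gamma_o(\mu,\nu).
\]

\begin{definition}
Let $\ep\ge0$ be locally integrable. A continuous curve $\mu:[t_0,+\infty)\to X$ is a regularized trajectory of $S$ with parameter $\ep$ if
\begin{equation}\label{integral}
F(\mu_t,S_{t-s}\nu)\le F(\mu_s,\nu)-\int_s^t\ep(r)H(\mu_r,S_{r-s}\nu)\,dr\quad\text{for all }\nu\in X,\ t_0\le s\le t.
\end{equation}
\end{definition}

Suppose that $A$ is monotone and that the orbits of $S$ solve the unregularized equation for a dense set of initial data. Then every solution of \eqref{tik} with values in $X$ satisfies \eqref{integral}, by Lemma~\ref{derivative}.

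\begin{theorem}\label{semi}
Let $S$ be a contraction semigroup on $X$ and assume \eqref{H}. For every $\mu_0\in X$ there is exactly one regularized trajectory $\mu$ with $\mu_{t_0}=\mu_0$. If $\fix(S)=\varnothing$, it is unbounded. Otherwise it has the following properties.
\begin{enumerate}
\item There is a unique $\mu^\circ\in\fix(S)$ of minimal second moment, and $\W(\mu_t,\mu^\circ)\to0$.
\item $\sup_{0\le h\le1}\W(S_h\mu_t,\mu_t)=O(R(t)+\ep(t))$.
\item If $|S|(\mu_0)<+\infty$, then $\mu$ is locally Lipschitz, $|\mu'|(t)=O(R(t))$ and $|S|(\mu_t)=O(R(t)+\ep(t))$. If moreover $\ep(t)=\alpha/t$ with $\alpha>1$, then $|\mu'|(t)=o(1/t)$.
\end{enumerate}
\end{theorem}

For $\ep(t)=\alpha/t$ with $\alpha\ge1$ one has $R(t)+\ep(t)=O(1/t)$.

\subsection{A Halpern-type algorithm for nonexpansive maps}
Now let $X\subseteq\PP$ be any closed set. By a \emph{gradient flow} of a regularizer $\Psi$ on $X$ we mean a semigroup $(G_\tau)_{\tau\ge0}$ on $X$ with continuous orbits such that, for $\mu,\nu\in X$ and $\tau>0$,
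\begin{gather}
\W(G_\tau\mu,G_\tau\nu)\le e^{-\tau}\W(\mu,\nu),\label{G1}\\
F(G_\tau\mu,\nu)+(1-e^{-\tau})\Psi(G_\tau\mu)\le e^{-\tau}F(\mu,\nu)+(1-e^{-\tau})\Psi(\nu).\label{G2}
\end{gather}
Here \eqref{G2} is the integrated evolution variational inequality. If $\Psi$ is proper and $1$-convex along generalized geodesics, such a flow exists on $\overline{\dom\Psi}$ \cite[Theorem~11.2.1]{AGS}. The Gaussian relative entropy gives the Ornstein--Uhlenbeck semigroup, and
\begin{equation}\label{homothety}
\Psi=F(\cdot,\delta_v)\quad\text{gives}\quad G_\tau\mu=\bigl((1-e^{-\tau})v+e^{-\tau}\id\bigr)_\#\mu .
\end{equation}

\begin{theorem}\label{halpern}
Let $G$ be a gradient flow of $\Psi$ on $X$, and let $T:X\to X$ be $1$-Lipschitz for $\W$, with a fixed point in $\dom\Psi$. Let $\alpha_k\in(0,1)$ satisfy $\alpha_k\to0$, $\sum\alpha_k=+\infty$, and either $\sum|\alpha_{k+1}-\alpha_k|<+\infty$ or $|\alpha_{k+1}-\alpha_k|/\alpha_{k+1}\to0$. Given $\mu_0\in X$, set
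\[
\mu_{k+1}:=G_{\tau_k}T\mu_k,\qquad e^{-\tau_k}=1-\alpha_k .
\]
\begin{enumerate}
\item $\Psi$ has a unique minimizer $\mu^\circ$ among the fixed points of $T$, and $\W(\mu_k,\mu^\circ)\to0$.
\item If $\alpha_k=1/(k+2)$, then $\W(\mu_{k+1},\mu_k)=O(1/k)$.
\item If $\alpha_k=1/(k+2)$, $\Psi$ and $G$ are as in \eqref{homothety}, and $\mu_0=\delta_v$, then
\[
\W(\mu_k,T\mu_k)\le\frac{2\,\W(\delta_v,\mu^\circ)}{k+1}\quad\text{for every }k\ge0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The result \cite[Theorem~2.27]{BDL} is the case \eqref{homothety} of (i) for $T\mu=(B_\mu)_\#\mu$, with $B$ a nonexpansive operator in the sense of that paper. Here $T$ may split mass, as a Markov kernel does. Halpern's scheme \cite{Ha,Wi} was extended to metric spaces under upper curvature bounds \cite{Sa,Pi}, which $\PP$ lacks for $d\ge2$. For the plain iterates of asymptotically regular nonexpansive maps, Naldi and Savar\'e \cite{NS} prove weak convergence. The bound in (iii) is Lieder's Hilbert space bound \cite{Li}. It is attained for even $k$ when $T$ is the push-forward by a point reflection.
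\end{remark}

\section{Notation and preliminaries}
The space $(\PP,\W)$ is complete and separable. The letter $C$ denotes constants that may change from line to line.

\subsection{Dilations}
The functions $F$, $Q$ and $H$ are Lipschitz on bounded sets, and
\begin{equation}\label{Hprop}
H(\mu,\nu)+H(\nu,\mu)=2F(\mu,\nu),\qquad |H(\mu,\nu)|\le\m(\mu)\,\W(\mu,\nu).
\end{equation}
Let $\lambda\in[0,1]$. Pushing $\pi\in\Gamma_o(\mu,\nu)$ forward by $(x,y)\mapsto(\lambda x,y)$ gives
\begin{align}
\W(D_\lambda\mu,\nu)&\le\lambda\W(\mu,\nu)+(1-\lambda)\m(\nu),\label{dil1}\\
F(D_\lambda\mu,\nu)&\le F(\mu,\nu)-(1-\lambda)H(\mu,\nu)+(1-\lambda)^2Q(\mu)\label{dil2}\\
&=\lambda F(\mu,\nu)+(1-\lambda)Q(\nu)-\lambda(1-\lambda)Q(\mu).\notag
\end{align}
These Hilbertian formulas reflect the cone structure of $\PP$ described by Takatsu and Yokota \cite{TY}.

\subsection{The continuity equation}\label{ssce}
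Call $(\mu,v)$ a \emph{transport pair} if $\mu:[t_0,+\infty)\to\PP$ is locally absolutely continuous, $v$ is Borel, $\|v_t\|_{L^2(\mu_t)^d}$ is locally integrable and $\partial_t\mu_t+\dv(v_t\mu_t)=0$. We use two known facts about such pairs. First, by \cite[Theorem~8.3.1 and Proposition~8.4.5]{AGS},
\begin{equation}\label{tangent}
|\mu'|(t)=\|\Pi_{\mu_t}v_t\|_{L^2(\mu_t)^d}\quad\text{for a.e. }t.
\end{equation}
Second, there is a probability measure $\eta$ on $C([t_0,+\infty);\R^d)$ such that the evaluations $e_t$ satisfy $(e_t)_\#\eta=\mu_t$, and $t\mapsto e_t\in L^2(\eta)^d$ is locally absolutely continuous with $\dot e_t=v_t(e_t)$ for a.e.\ $t$. This is the superposition principle \cite[Theorem~3.4]{AC} in the form of \cite[Lemma~4.2]{BDL}, whose proof applies to any transport pair. It gives a short proof of the following standard formula.

\begin{lemma}\label{derivative}
If $(\mu,v)$ and $(\nu,w)$ are transport pairs, then for almost every $t$,
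\[
\frac d{dt}F(\mu_t,\nu_t)=\int\langle v_t(x)-w_t(y),x-y\rangle\,d\pi(x,y)\quad\text{for every }\pi\in\Gamma_o(\mu_t,\nu_t).
\]
\end{lemma}

\begin{proof}
Let $\eta,\tilde\eta$ be the superposition measures. Take $t>t_0$ at which $F(\mu_t,\nu_t)$ is differentiable and both curves of evaluations have the derivatives stated above. Disintegrate $\eta,\tilde\eta$ with respect to $e_t$ and set $\Theta:=\int\eta_x\otimes\tilde\eta_y\,d\pi(x,y)$, a coupling of $\eta$ and $\tilde\eta$. The function $r\mapsto\frac12\int|\omega(r)-\tilde\omega(r)|^2\,d\Theta$ dominates $F(\mu_r,\nu_r)$, with equality at $r=t$. So the two functions have the same derivative at $t$, and that of the former is the stated integral.
\end{proof}

\subsection{Weighted means and integral inequalities}\label{ssmeans}
Since $\dot\gamma=\ep\gamma$ and $\ddot\gamma=(\dot\ep+\ep^2)\gamma$,
\begin{equation}\label{Lambda}
\Lambda(t):=\gamma(t)R_2(t)=1+\int_{t_0}^t|\ddot\gamma|,\qquad\dot\gamma\le C\Lambda .
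\end{equation}
Thus \eqref{H} implies $\gamma\to+\infty$ and $\ep\to0$. Conversely, assume these two limits. Then $\gamma(t)^{-1}\int_{t_0}^tf\dot\gamma\to0$ for every locally integrable $f$ tending to $0$. This applies to $f=\ep$, and to $f=|\dot\ep|/\ep$ if $\dot\ep/\ep\to0$. If instead $\dot\ep\in L^1$, then $\gamma(t)^{-1}\int_{t_0}^t|\dot\ep|\gamma\to0$ by dominated convergence. In both cases \eqref{H} follows.

The next lemma is a one-sided version of Lorentz's theorem on strongly regular summation methods \cite{Lo}. We write $\TV(w;I)$ for the total variation of $w$ on $I$.

\begin{lemma}\label{window}
Let $w,\psi\ge0$ be locally integrable on $[t_0,+\infty)$. Suppose that $\Omega(t):=\int_{t_0}^tw\to+\infty$ and $\TV(w;[t_0,t))=o(\Omega(t))$. Then, for every $L>0$,
\[
\liminf_{s\to+\infty}\frac1L\int_s^{s+L}\psi\le\liminf_{t\to+\infty}\frac1{\Omega(t)}\int_{t_0}^tw\psi .
\]
\end{lemma}

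\begin{proof}
Let $c\ge0$ satisfy $\int_s^{s+L}\psi\ge cL$ for all $s\ge s_0$. For large $t$, cover $[s_0+L,t)$ by consecutive intervals $I_j=[t-jL,t-(j-1)L)$ contained in $[s_0,t)$. Then
\[
\int_{I_j}w\psi\ge cL\inf_{I_j}w\ge c\Bigl(\int_{I_j}w-L\,\TV(w;I_j)\Bigr).
\]
Summation gives $\int_{t_0}^tw\psi\ge c\bigl(\Omega(t)-\Omega(s_0+L)-L\,\TV(w;[t_0,t))\bigr)=(c-o(1))\Omega(t)$.
\end{proof}

For continuous $f$ and locally integrable $g$, we write $\dot f\le g$ if $f(t)-f(s)\le\int_s^tg$ whenever $s\le t$. Such an $f$ has locally bounded variation, so integrating factors may be used as usual. We also recall \cite[Lemme~A.5]{Br}: if $f\ge0$ is continuous, $g\ge0$ is locally integrable and $c\ge0$, then
\begin{equation}\label{gronwall}
f(t)^2\le c^2+2\int_s^tgf\ \text{ for all }t\ge s\quad\Longrightarrow\quad f(t)\le c+\int_s^tg\ \text{ for all }t\ge s .
\end{equation}

\section{A convergence principle and a global existence theorem}

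\subsection{The shift inequality}
Let $(Y,\mathsf d)$ be a complete metric space, $u:[t_0,+\infty)\to Y$ a continuous curve and $\psi\ge0$ a locally integrable function. Put $F_h(t):=\frac12\mathsf d^2(u(t+h),u(t))$. Throughout this subsection we assume the \emph{shift inequality}
\begin{equation}\label{shift}
\dot F_h(t)+\bigl(\ep(t)+\ep(t+h)\bigr)F_h(t)\le\bigl(\ep(t)-\ep(t+h)\bigr)\bigl(\psi(t+h)-\psi(t)\bigr)\quad\text{for every }h>0.
\end{equation}
For a curve in a Hilbert space and $\psi=\frac12\|u\|^2$, this inequality appears in the proof of \cite[Theorem~2.18]{BDL}, where it is used as $h\searrow0$. Our main observation is that averaging it over \emph{large} shifts makes $u$ a Cauchy curve, so that no compactness is needed. Related ideas are the study of nonexpansive curves without an operator \cite{DR} and the use of Banach limits for Halpern's scheme \cite{ST}.

\begin{proposition}\label{cauchy}
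Assume \eqref{H}. If $u$ is bounded and $\ell:=\liminf_{t\to+\infty}\gamma(t)^{-1}\int_{t_0}^t\dot\gamma\,\psi$ is finite, then $u(t)$ converges as $t\to+\infty$.
\end{proposition}

\begin{proof}
By \eqref{H} and \eqref{Lambda}, Lemma~\ref{window} applies to $w=\dot\gamma$. Hence there are $s_n\ge t_0+n$ with
\begin{equation}\label{sn}
\frac1n\int_{s_n}^{s_n+n}\psi\le\ell+\frac1n .
\end{equation}
Let $B$ be an upper bound for all values of $\frac12\mathsf d^2(u(s),u(t))$, and define
\[
\Phi_n(t):=\frac1n\int_{s_n}^{s_n+n}\tfrac12\mathsf d^2(u(t),u(r))\,dr,\qquad\Phi(t):=\limsup_{n\to\infty}\Phi_n(t).
\]
Since $F_h\ge0$ and $\psi\ge0$, \eqref{shift} implies
\[
\dot F_h(r)+\ep(r)F_h(r)\le\ep(r)\bigl(\psi(r+h)-\psi(r)\bigr)+\ep(r+h)\psi(r).
\]
Fix $t$ and let $n>t-t_0$. For $h\in I_n:=[s_n-t_0,\,s_n+n-t]$ and $r\in[t_0,t]$, we have $r+h\in[s_n,s_n+n]$. Multiplying by $\gamma$ and integrating, we get
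\begin{equation}\label{longshift}
\gamma(t)F_h(t)\le B+\int_{t_0}^t\dot\gamma(r)\bigl(\psi(r+h)-\psi(r)\bigr)\,dr+\Bigl(\sup_{r\ge s_n}\ep(r)\Bigr)\int_{t_0}^t\gamma\psi .
\end{equation}
Integrate over $h\in I_n$ and divide by $n$. We have $|I_n|/n\to1$ and $\frac1n\int_{I_n}F_h(t)\,dh\ge\Phi_n(t)-B(t-t_0)/n$. Moreover, $\frac1n\int_{I_n}\psi(r+h)\,dh\le\ell+1/n$ by \eqref{sn}. Since $\ep\to0$, letting $n\to\infty$ gives
\[
0\le\Phi(t)\le\frac B{\gamma(t)}+\ell-\frac1{\gamma(t)}\int_{t_0}^t\dot\gamma\,\psi .
\]
By the definition of $\ell$, the upper limit of the right-hand side is $0$. So $\Phi(t)\to0$. The triangle inequality gives $\frac12\mathsf d^2(u(s),u(t))\le2\Phi(s)+2\Phi(t)$, and hence $u$ is Cauchy.
\end{proof}

The rates come from small shifts. Set
\[
V(t):=\limsup_{h\searrow0}\frac{\mathsf d(u(t+h),u(t))}h,\qquad U_h(t):=\sqrt{\gamma(t)\gamma(t+h)}\;\frac{\mathsf d(u(t+h),u(t))}h,
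\]
and $U:=\gamma V=\limsup_{h\searrow0}U_h$. Multiplying \eqref{shift} by $2\gamma(t)\gamma(t+h)/h^2$ and integrating yields, for $s\le t$,
\begin{equation}\label{energy}
U_h(t)^2\le U_h(s)^2+2\int_s^tk_h(r)\frac{\psi(r+h)-\psi(r)}h\,dr,\qquad k_h(r):=\gamma(r)\gamma(r+h)\frac{\ep(r)-\ep(r+h)}h .
\end{equation}
The first estimate is a metric version of computations in \cite{BN,BDL}.

\begin{proposition}\label{liprate}
Suppose that $\psi$ is bounded, that $|\psi(t)-\psi(r)|\le L\,\mathsf d(u(t),u(r))$ for all $t,r$, and that $V(s)<+\infty$ for some $s$. Then $u$ is locally Lipschitz on $[s,+\infty)$ and $V(t)=O(R(t))$.
\end{proposition}

\begin{proof}
By \eqref{energy} and \eqref{gronwall},
\[
U_h(t)\le U_h(s)+L\int_s^t\sqrt{\gamma(r)\gamma(r+h)}\;\frac{|\ep(r+h)-\ep(r)|}h\,dr .
\]
The difference quotients of $\ep$ converge to $\dot\ep$ in $L^1_{\rm loc}$. Hence $U_h$ is locally bounded on $[s,+\infty)$ uniformly for small $h$, so $u$ and $\psi$ are locally Lipschitz there. Also $U(t)\le U(s)+L\int_s^t|\dot\ep|\gamma$, which gives $V=O(R_1)$.

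Next, $k_h\to-\dot\ep\gamma^2=\dot\gamma^2-\gamma\ddot\gamma$ in $L^1_{\rm loc}$. The difference quotients of $\psi$ are locally bounded and converge a.e.\ to $\dot\psi$, with $|\dot\psi|\le LV$. So \eqref{energy} gives
\[
U(t)^2\le U(s)^2+2\int_s^t\dot\gamma^2\dot\psi+2L\int_s^t|\ddot\gamma|\,U .
\]
By \eqref{Lambda}, $\int_s^t\dot\gamma^2\dot\psi=[\dot\gamma^2\psi]_s^t-2\int_s^t\dot\gamma\ddot\gamma\psi\le C\Lambda(t)^2$. Since $\Lambda\ge1$ is nondecreasing, the finite quantity $\bar U(t):=\sup_{[s,t]}U$ satisfies $\bar U^2\le C\Lambda^2+2L\Lambda\bar U$. Therefore $\bar U\le C\Lambda$, that is, $V=O(R_2)$.
\end{proof}

For a nonsmooth regularizer we have no control of $\dot\psi$. We use instead a bound on $\psi$ in terms of the speed itself.

\begin{proposition}\label{roughrate}
Let $t_0>0$, $\ep(t)=\alpha/t$, and let $V$ be locally integrable. Suppose that there are $\psi^\circ\in\R$ and a bounded function $\delta\ge0$ with $\delta(t)\to0$ such that
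\begin{equation}\label{selfbound}
\liminf_{t\to+\infty}\psi(t)\ge\psi^\circ,\qquad\ep(t)\bigl(\psi(t)-\psi^\circ\bigr)\le\delta(t)V(t)\quad\text{for a.e. }t.
\end{equation}
Then, outside a negligible set, $V(t)=O(t^{-\alpha})$ if $\alpha\le1$ and $V(t)=o(1/t)$ if $\alpha>1$.
\end{proposition}

\begin{proof}
Inequality \eqref{energy} remains valid if we normalize $\gamma(t)=t^\alpha$ and replace $\psi$ by $\phi:=\psi-\psi^\circ$. Then $k_h(r)=\alpha r^{\alpha-1}(r+h)^{\alpha-1}$, and for $h<t-s$ the integral in \eqref{energy} equals
\[
\frac1h\int_t^{t+h}k_h(r-h)\phi(r)\,dr-\frac1h\int_s^{s+h}k_h(r)\phi(r)\,dr-\int_{s+h}^t\frac{k_h(r)-k_h(r-h)}h\,\phi(r)\,dr .
\]
Fix a Lebesgue point $s$ of $\phi$ with $V(s)<+\infty$. Letting $h\searrow0$, we obtain at every Lebesgue point $t>s$
\begin{equation}\label{byparts}
U(t)^2\le C+2\alpha t^{2\alpha-2}\phi(t)-4\alpha(\alpha-1)\int_s^tr^{2\alpha-3}\phi(r)\,dr .
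\end{equation}
By \eqref{selfbound}, $\alpha\phi(t)\le\delta(t)\,tV(t)=\delta(t)t^{1-\alpha}U(t)$ for a.e.\ $t$.

If $\alpha=1$, it follows that $U^2\le C+2\delta U$ a.e., so $U$ is essentially bounded.

If $\alpha>1$, the last term of \eqref{byparts} is at most $o(t^{2\alpha-2})$, because the negative part of $\phi$ tends to $0$. Division by $t^{2\alpha-2}$ gives $(tV)^2\le o(1)+2\delta\,tV$, whence $tV\to0$.

If $\alpha<1$, put $Z(t):=\int_s^tr^{\alpha-2}U(r)\,dr$, which is finite and nondecreasing. Then \eqref{byparts} gives $U^2\le C(1+U+Z)$, so $U\le C(1+\sqrt Z)$ a.e. As $r^{\alpha-2}$ is integrable at infinity, $Z\le C(1+\sqrt Z)$. Hence $Z$ is bounded and $U$ is essentially bounded.
\end{proof}

\subsection{A global existence theorem}
We construct regularized trajectories by interrupting $S$ with small dilations. If two such schemes dilate at different deterministic times, comparing them calls for a modulus of continuity in time, which is not at hand. With independent Poisson times, both schemes act at every instant in expectation, and no modulus is needed. Random product formulas go back to Kurtz \cite{Ku}; see \cite{ES} for a randomized splitting of nonlinear evolution equations.

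\begin{theorem}\label{existence}
Let $S$ and $X$ be as in Theorem~\ref{semi}, and let $\ep\ge0$ be merely locally integrable. Each $\mu_0\in X$ is the initial value of exactly one regularized trajectory $\mu$, and
\begin{equation}\label{drift}
\W(\mu_t,S_{t-s}\mu_s)\le\int_s^t\ep(r)\,\m(\mu_r)\,dr\quad\text{for }t_0\le s\le t .
\end{equation}
If $\tilde\mu$ is a regularized trajectory with parameter $\tilde\ep$, then
\begin{equation}\label{comparison}
\frac d{dt}F(\mu_t,\tilde\mu_t)\le-\ep(t)H(\mu_t,\tilde\mu_t)-\tilde\ep(t)H(\tilde\mu_t,\mu_t).
\end{equation}
In particular, $\W(\mu_t,\tilde\mu_t)\le\W(\mu_{t_0},\tilde\mu_{t_0})/\gamma(t)$ when $\tilde\ep=\ep$.
\end{theorem}

\begin{proof}
\textbf{Step 1:} \emph{Random splitting.}
Let $N^n$, $n\ge2$, be independent Poisson processes on $(t_0,+\infty)$ with intensities $n\ep(t)\,dt$. Almost surely, each has finitely many jumps in bounded intervals and no two jump simultaneously. Let $u^n$ start at $\mu_0$, follow $S$ between the jumps of $N^n$, and satisfy $u^n_t=D_{1-1/n}u^n_{t-}$ at each jump. Since $(t,\nu)\mapsto S_t\nu$ is continuous, $u^n$ is an adapted $X$-valued process with right-continuous paths and left limits.

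Fix $t_1>t_0$. Below, all times lie in $[t_0,t_1]$ and constants may depend on $t_1$. The distance $\W(u^n_t,S_{t-t_0}\mu_0)$ starts at $0$ and does not increase between jumps. By \eqref{dil1}, it never exceeds $\max_{r\in[t_0,t_1]}\m(S_{r-t_0}\mu_0)$. So all the $u^n$ stay in one deterministic bounded set. By \eqref{dil2}, at a jump of $N^n$ we have
\begin{equation}\label{jump}
F(u^n_t,\nu)-F(u^n_{t-},\nu)\le-\frac1nH(u^n_{t-},\nu)+\frac C{n^2}\quad\text{for every }\nu.
\end{equation}
We shall sum this with the compensation formula $\E\int_{(s,t]}Z_r\,dN^n_r=n\,\E\int_s^tZ_r\,\ep(r)\,dr$. It holds for every bounded left-continuous process $Z$ adapted to the filtration generated by all the Poisson processes.

\medskip\noindent
\textbf{Step 2:} \emph{A deterministic limit.}
For $n\ne k$, the function $F(u^n_t,u^k_t)$ does not increase between jumps. Hence \eqref{jump} and \eqref{Hprop} give
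\[
\E F(u^n_t,u^k_t)\le-\E\int_{t_0}^t\ep(r)\bigl(H(u^n_r,u^k_r)+H(u^k_r,u^n_r)\bigr)\,dr+\frac Cn+\frac Ck\le\frac Cn+\frac Ck .
\]
Since $X$ is complete, $u^n_t$ converges in mean square to some $X$-valued random variable $\mu_t$, and $\E F(u^n_t,\mu_t)\le C/n$. The variables $u^n_t$, $n\ge2$, are independent and $X$ is separable. By Kolmogorov's zero--one law, $\mu_t$ is almost surely constant, and we identify it with its value.

Each jump moves $u^n$ by at most $C/n$, so $\W(u^n_t,S_{t-s}u^n_s)\le(C/n)N^n((s,t])$. Taking expectations and limits gives $\W(\mu_t,S_{t-s}\mu_s)\le C\int_s^t\ep$. This shows that $\mu$ is continuous at $t_0$. For $t_0\le s<t$ it also gives $\limsup_{r\to t}\W(\mu_r,\mu_t)\le2C\int_s^t\ep$, because the orbit of $\mu_s$ is continuous. Letting $s\nearrow t$ proves continuity at $t$.

\medskip\noindent
\textbf{Step 3:} \emph{Comparison and uniqueness.}
Let $\tilde\mu$ be any regularized trajectory on $[s,+\infty)$, with parameter $\tilde\ep$. Between its jumps $u^n$ is an orbit of $S$, so inequality \eqref{integral} for $\tilde\mu$ applies to it pathwise. Adding the jumps by \eqref{jump} and taking expectations,
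\[
\E F(u^n_t,\tilde\mu_t)\le\E F(u^n_s,\tilde\mu_s)-\E\int_s^t\bigl(\ep(r)H(u^n_r,\tilde\mu_r)+\tilde\ep(r)H(\tilde\mu_r,u^n_r)\bigr)\,dr+\frac Cn .
\]
As $F$ and $H$ are Lipschitz on bounded sets, we may let $n\to\infty$. This proves \eqref{comparison} for the curve $\mu$ of Step~2.

Every orbit $r\mapsto S_{r-s}\nu$ is a regularized trajectory with parameter $0$. For this choice of $\tilde\mu$, \eqref{comparison} is \eqref{integral}, so $\mu$ is a regularized trajectory. For $\tilde\ep=\ep$, \eqref{comparison} and \eqref{Hprop} show that $\gamma(t)^2F(\mu_t,\tilde\mu_t)$ is nonincreasing. This gives uniqueness and the last assertion. Finally, \eqref{drift} follows from \eqref{integral} with $\nu=\mu_s$, \eqref{Hprop} and \eqref{gronwall}.
\end{proof}

\section{Proofs of Section \ref{s2}}\label{s5}

\subsection{Proof of Theorem \ref{main}}
Set $\psi(t):=\Psi(\mu_t)$, a lower semicontinuous function.

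\medskip\noindent
\textbf{Step 1:} \emph{Boundedness.}
Let $\nu\in\eq_\Psi(A)$. For a.e.\ $t$ we have $\mu_t\in\dom\Psi$, so there is $\pi\in\Gamma_o(\mu_t,\nu)$ with $\int\langle a_t(x),x-y\rangle\,d\pi\ge0$. Lemma~\ref{derivative} and \eqref{subgrad} give
\begin{equation}\label{fejer}
\frac d{dt}F(\mu_t,\nu)\le\ep(t)\bigl(\Psi(\nu)-\psi(t)-F(\mu_t,\nu)\bigr)\quad\text{for a.e. }t.
\end{equation}
Since $F(\mu_t,\nu)$ is locally absolutely continuous and $\ep$ is positive and continuous, $\psi$ is locally integrable. Multiplying by $\gamma$ and integrating,
\begin{equation}\label{mean}
F(\mu_t,\nu)+\frac1{\gamma(t)}\int_{t_0}^t\dot\gamma\,\psi\le\frac{F(\mu_{t_0},\nu)}{\gamma(t)}+\Psi(\nu).
\end{equation}
So $\mu$ is bounded, and the number $\ell$ of Proposition~\ref{cauchy} is finite.

\medskip\noindent
\textbf{Step 2:} \emph{Convergence.}
Fix $h>0$ and let $F_h(t):=F(\mu_t,\mu_{t+h})$. Apply Lemma~\ref{derivative} with a coupling $\pi\in\Gamma_o(\mu_t,\mu_{t+h})$ for which $a_t$ and $a_{t+h}$ satisfy \eqref{mono}. Using \eqref{subgrad} twice, we find for a.e.\ $t$
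\begin{align*}
\dot F_h(t)&\le\ep(t)\int\langle g_t(x),y-x\rangle\,d\pi+\ep(t+h)\int\langle g_{t+h}(y),x-y\rangle\,d\pi\\
&\le\ep(t)\bigl(\psi(t+h)-\psi(t)-F_h(t)\bigr)+\ep(t+h)\bigl(\psi(t)-\psi(t+h)-F_h(t)\bigr).
\end{align*}
This is \eqref{shift}. By Proposition~\ref{cauchy}, $\mu_t$ converges in $\W$ to some $\mu^\circ$. Lower semicontinuity gives $\Psi(\mu^\circ)\le\liminf\psi\le\ell$. Taking the lower limit in \eqref{mean} proves \eqref{selection}.

\medskip\noindent
\textbf{Step 3:} \emph{The limit is an equilibrium.}
Let $\rho\in\dom\Psi$ and $b\in A_\rho$. For a.e.\ $t$ choose $\pi_t\in\Gamma_o(\rho,\mu_t)$ for which $b$ and $a_t$ satisfy \eqref{mono}. Then
\[
\frac d{dt}F(\rho,\mu_t)=\int\langle a_t(y)+\ep(t)g_t(y),x-y\rangle\,d\pi_t\le\int\langle b(x),x-y\rangle\,d\pi_t+\ep(t)\Psi(\rho).
\]
Since $F\ge0$ and $\ep\to0$, there are $t_n\to+\infty$ with $\liminf_n\int\langle b(x),x-y\rangle\,d\pi_{t_n}\ge0$. Along a subsequence, $\pi_{t_n}$ converges narrowly to some $\pi\in\Gamma_o(\rho,\mu^\circ)$ \cite[Proposition~7.1.3]{AGS}. The second moments of $\pi_{t_n}$ are bounded, so these integrals pass to the limit when $b$ is bounded and continuous. The first marginal is always $\rho$, so by density they do so for every $b\in L^2(\rho)^d$. Hence $\int\langle b(x),x-y\rangle\,d\pi\ge0$, and $\mu^\circ\in\eq_\Psi(A)$. This proves (i).

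\medskip\noindent
\textbf{Step 4:} \emph{Rates.}
For $u=\mu$ we have $V=|\mu'|$ a.e. Since $\mu$ is bounded, (ii) follows from Proposition~\ref{liprate}. By Step~3 we may take $\nu=\mu^\circ$ in \eqref{fejer}, which gives
\begin{equation}\label{gap}
\ep(t)\bigl(\psi(t)-\Psi(\mu^\circ)\bigr)\le-\frac d{dt}F(\mu_t,\mu^\circ)\le\W(\mu_t,\mu^\circ)\,|\mu'|(t)\quad\text{for a.e. }t.
\end{equation}
Thus \eqref{selfbound} holds with $\psi^\circ=\Psi(\mu^\circ)$ and $\delta(t)=\W(\mu_t,\mu^\circ)$, and Proposition~\ref{roughrate} yields (iii).\qed

\subsection{Proof of Corollary \ref{residual}}
The functional $Q$ is Lipschitz on bounded sets and $\Pi_\mu\id=\id$. So \eqref{tangent} gives $|r(t)-\ep(t)\m(\mu_t)|\le|\mu'|(t)$ a.e. Since $\m(\mu_t)\to\m(\mu^\circ)$, the statements on the tangential residual follow from Theorem~\ref{main}.

Let now $A$ be totally monotone, and consider the curve $u(t):=e_t\in L^2(\eta)^d$ of Section~\ref{ssce}. Inequality \eqref{mono} for the coupling $(e_{t+h},e_t)_\#\eta$ gives
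\[
\frac d{dt}\,\frac12\|e_{t+h}-e_t\|^2\le-\bigl\langle\ep(t+h)e_{t+h}-\ep(t)e_t,\;e_{t+h}-e_t\bigr\rangle .
\]
Expanding the scalar product turns this into \eqref{shift} with $\psi(t)=\frac12\|e_t\|^2=Q(\mu_t)$. We have $\|e_t-e_s\|\ge\W(\mu_t,\mu_s)$ and $V(t)=\|a_t+\ep(t)\id\|_{L^2(\mu_t)^d}\ge|\mu'|(t)$ a.e. Hence the hypotheses of Propositions~\ref{liprate} and~\ref{roughrate}, verified above for $\mu$, also hold for $u$. We conclude from $\bigl|\|a_t\|_{L^2(\mu_t)^d}-\ep(t)\m(\mu_t)\bigr|\le V(t)$.\qed

\subsection{Proof of Theorem \ref{semi}}
Existence and uniqueness are part of Theorem~\ref{existence}.

\medskip\noindent
\textbf{Step 1:} \emph{Convergence.}
The curve $t\mapsto\mu_{t+h}$ is a regularized trajectory with parameter $\ep(\cdot+h)$. For this curve, \eqref{comparison} is exactly \eqref{shift} with $u=\mu$ and $\psi(t)=Q(\mu_t)$. Suppose that $\mu$ is bounded. Then so is $\psi$, and $\mu_t$ has a limit $\mu^\circ$ by Proposition~\ref{cauchy}. By \eqref{drift}, $\W(\mu_{t+h},S_h\mu_t)\to0$ for each $h$, so $\mu^\circ\in\fix(S)$. In particular, $\mu$ is unbounded if $\fix(S)=\varnothing$.

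For $\nu\in\fix(S)$, inequality \eqref{integral} is the integrated form of \eqref{fejer} with $\Psi=Q$. Hence \eqref{mean} holds. It shows that $\mu$ is bounded and, in the limit, that $F(\mu^\circ,\nu)+Q(\mu^\circ)\le Q(\nu)$. This proves (i).

\medskip\noindent
\textbf{Step 2:} \emph{Data with finite residual.}
By \eqref{drift},
\[
V(t)\le|S|(\mu_t)+\ep(t)\m(\mu_t)\qquad\text{and}\qquad|S|(\mu_t)\le V(t)+\ep(t)\m(\mu_t).
\]
If $|S|(\mu_0)<+\infty$, Proposition~\ref{liprate} therefore applies with $s=t_0$. The curve $\mu$ is then locally Lipschitz, so \eqref{gap} holds, and Proposition~\ref{roughrate} applies when $\ep(t)=\alpha/t$. This proves (iii).

\medskip\noindent
\textbf{Step 3:} \emph{Arbitrary data.}
By Theorem~\ref{existence}, the regularized trajectories with constant parameter $1$ define a semigroup $(P_t)$ on $X$ in which $P_t$ is $e^{-t}$-Lipschitz. The unique fixed point $\bar\mu_0$ of $P_1$ is fixed by every $P_t$, since these maps commute. By \eqref{drift}, $|S|(\bar\mu_0)\le\m(\bar\mu_0)<+\infty$. Let $\bar\mu$ be the trajectory with parameter $\ep$ that starts at $\bar\mu_0$.

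For any $\nu\in X$ we have $\W(S_h\nu,\nu)\le n\,\W(S_{h/n}\nu,\nu)$ for all $n$, and hence $\W(S_h\nu,\nu)\le h|S|(\nu)$. Consequently,
\[
\W(S_h\mu_t,\mu_t)\le h\,|S|(\bar\mu_t)+2\,\W(\mu_0,\bar\mu_0)/\gamma(t).
\]
Since $1/\gamma\le R$, assertion (ii) follows from (iii) applied to $\bar\mu$.\qed

\subsection{Proof of Theorem \ref{halpern}}
Put $\psi_k:=\Psi(\mu_{k+1})$, $\gamma_k:=\prod_{j<k}(1-\alpha_j)^{-1}$ and $w_k:=\gamma_{k+1}-\gamma_k=\alpha_k\gamma_{k+1}$. Then $\gamma_k\to+\infty$ and $\gamma_{k+1}/\gamma_k\to1$.

\medskip\noindent
\textbf{Step 1:} \emph{Two inequalities.}
If $\nu\in\dom\Psi$ is a fixed point of $T$, then \eqref{G2} shows that $\psi_k<+\infty$ and
\begin{equation}\label{dfejer}
F(\mu_{k+1},\nu)\le(1-\alpha_k)F(\mu_k,\nu)+\alpha_k\bigl(\Psi(\nu)-\psi_k\bigr).
\end{equation}
Multiplying by $\gamma_{k+1}$ and summing,
\begin{equation}\label{dmean}
F(\mu_K,\nu)+\frac1{\gamma_K}\sum_{k<K}w_k\psi_k\le\frac{F(\mu_0,\nu)}{\gamma_K}+\Psi(\nu).
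\end{equation}
Thus $B:=\sup_{k,j}F(\mu_k,\mu_j)$ and $\ell:=\liminf_K\gamma_K^{-1}\sum_{k<K}w_k\psi_k$ are finite.

If $\alpha_j<\alpha_k$, write $\mu_{k+1}=G_{\tau_k-\tau_j}(G_{\tau_j}T\mu_k)$. Apply \eqref{G2} with time $\tau_k-\tau_j$ and $\nu=\mu_{j+1}=G_{\tau_j}T\mu_j$, and then \eqref{G1}. The result is a discrete shift inequality:
\begin{equation}\label{dshift}
F(\mu_{k+1},\mu_{j+1})\le(1-\alpha_k)(1-\alpha_j)F(\mu_k,\mu_j)+\frac{\alpha_k-\alpha_j}{1-\alpha_j}(\psi_j-\psi_k).
\end{equation}
The last coefficient lies between $\alpha_k-\alpha_j$ and $\alpha_k$. Hence the right-hand side is at most $(1-\alpha_k)F(\mu_k,\mu_j)+\alpha_k(\psi_j-\psi_k)+\alpha_j\psi_k$.

\medskip\noindent
\textbf{Step 2:} \emph{Convergence.}
We have $w_{k+1}-w_k=(\alpha_{k+1}-\alpha_k)\gamma_{k+2}+\alpha_kw_{k+1}$. As in Section~\ref{ssmeans}, either assumption on $(\alpha_k)$ gives $\sum_{k\le K-2}|w_{k+1}-w_k|=o(\gamma_K)$. Apply Lemma~\ref{window} to the step functions equal to $w_k$ and $\psi_k$ on $[k,k+1)$. For $n\in\mathbb N$, the function $s\mapsto\int_s^{s+n}\psi$ is affine between consecutive integers. So there are integers $s_n\ge n$ with
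\[
\frac1n\sum_{j=s_n}^{s_n+n-1}\psi_j\le\ell+\frac1n .
\]
Fix $K\ge1$, and take $n>K$ so large that $\alpha_j<\min_{k<K}\alpha_k$ for all $j\ge s_n$. For $s_n\le h\le s_n+n-1-K$, Step~1 with $j=k+h$ yields
\[
\gamma_KF(\mu_K,\mu_{K+h})\le B+\sum_{k<K}w_k(\psi_{k+h}-\psi_k)+\Bigl(\sup_{j\ge s_n}\alpha_j\Bigr)\sum_{k<K}\gamma_{k+1}\psi_k .
\]
Sum over $h$, divide by $n$ and let $n\to\infty$, exactly as after \eqref{longshift}. This gives
\[
\Phi(K):=\limsup_{n\to\infty}\frac1n\sum_{j=s_n}^{s_n+n-1}F(\mu_K,\mu_j)\le\frac B{\gamma_K}+\ell-\frac1{\gamma_K}\sum_{k<K}w_k\psi_k .
\]
So $\Phi(K)\to0$. Since $F(\mu_K,\mu_{K'})\le2\Phi(K)+2\Phi(K')$, the sequence converges to some $\mu^\circ\in X$. The limit is a fixed point of $T$, because
\[
\W(\mu_{k+1},T\mu^\circ)\le\W(\mu_k,\mu^\circ)+\W(G_{\tau_k}T\mu^\circ,T\mu^\circ)\longrightarrow0 .
\]
Finally $\Psi(\mu^\circ)\le\ell$, so \eqref{dmean} gives $F(\mu^\circ,\nu)+\Psi(\mu^\circ)\le\Psi(\nu)$ for every fixed point $\nu$. This proves (i).

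\medskip\noindent
\textbf{Step 3:} \emph{The discrete speed.}
Let $\alpha_k=1/(k+2)$, so that $\gamma_k=k+1$ and $w_k=1$. Put $f_k:=F(\mu_k,\mu_{k+1})$. For $j=k+1$, \eqref{dshift} reads
\[
(k+2)(k+3)f_{k+1}\le(k+1)(k+2)f_k+\frac{k+3}{k+2}(\psi_{k+1}-\psi_k).
\]
Summation by parts gives
\[
(K+1)(K+2)f_K\le2f_0+2\psi_K+\sum_{k\ge1}\frac{\psi_k}{(k+1)(k+2)} .
\]
The series converges, since $\sum_{k<K}\psi_k=O(K)$ by \eqref{dmean}. By \eqref{dfejer} and boundedness, $\psi_K\le\Psi(\nu)+C(K+2)\sqrt{f_K}$. Hence $K^2f_K\le C+CK\sqrt{f_K}$, which proves (ii).

\medskip\noindent
\textbf{Step 4:} \emph{The optimal residual bound.}
We rearrange Lieder's argument \cite{Li} so that it uses only \eqref{dil2} and one gluing. After a translation, $v=0$. Put $\nu_k:=T\mu_k$ and $\lambda_k:=1-\alpha_k$, so that $\mu_{k+1}=D_{\lambda_k}\nu_k$. By \eqref{dil2},
\begin{align*}
F(\mu_{k+1},\nu_{k+1})&\le\lambda_kF(\nu_k,\nu_{k+1})+\alpha_kQ(\nu_{k+1})-\lambda_k\alpha_kQ(\nu_k),\\
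F(\nu_k,\nu_{k+1})\le F(\mu_{k+1},\mu_k)&\le\lambda_kF(\nu_k,\mu_k)+\alpha_kQ(\mu_k)-\lambda_k\alpha_kQ(\nu_k).
\end{align*}
Insert the second line in the first, multiply by $(k+2)^2$ and use $\lambda_k^2Q(\nu_k)=Q(\mu_{k+1})$. It follows that
\[
E_k:=(k+1)^2F(\mu_k,\nu_k)+(k+1)\bigl(Q(\mu_k)-Q(\nu_k)\bigr)
\]
is nonincreasing. Since $\mu_0=\delta_0$, we have $E_0=0$.

By the gluing lemma there are random variables $\xi,\zeta,\theta$ with laws $\mu_k,\nu_k,\mu^\circ$ such that $(\xi,\zeta)$ and $(\zeta,\theta)$ are optimally coupled. Then $\E|\zeta-\theta|^2\le\W^2(\mu_k,\mu^\circ)\le\E|\xi-\theta|^2$. Expanding the squares and using $E_k\le0$, we obtain
\[
\frac{k+1}2\,\W^2(\mu_k,\nu_k)\le Q(\nu_k)-Q(\mu_k)\le\E\langle\zeta-\xi,\theta\rangle\le\W(\mu_k,\nu_k)\,\m(\mu^\circ).
\]
This proves (iii).\qed

\section{Examples}\label{s6}

\subsection{Examples of regularized flows}
We write $\mathcal N(c,\Sigma)$ for the Gaussian measure with mean $c$ and covariance $\Sigma$.

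\begin{example}
Consider \eqref{langevin} on the measures of finite Fisher information. Its first term contributes $0$ to \eqref{mono} and its second the variance of $x-y$. The third is monotone because the entropy is displacement convex. The unregularized flow rotates the barycenter about $c$ and moves the centered measure by the Ornstein--Uhlenbeck semigroup. This is a contraction semigroup on $\mathcal P_2(\R^2)$ whose only stationary measure is $\mathcal N(c,I)$. By Theorem~\ref{semi}, every regularized trajectory converges to $\mathcal N(c,I)$, so the population does not reach consensus. For $\ep(t)=\alpha/t$ with $\alpha>1$, the tangential residual of any solution of \eqref{tik} is asymptotic to $\alpha\sqrt{|c|^2+2}\,/t$.
\end{example}

\begin{example}
Given $c\in\R^d$, let
\[
S_t\mu:=(1-e^{-t})\delta_c+e^{-t}\bigl(c+e^{t/2}(\id-c)\bigr)_\#\mu .
\]
The agents drift away from $c$ and jump back to it at unit rate. This is a contraction semigroup with $\fix(S)=\{\delta_c\}$. Its orbits converge narrowly to $\delta_c$ while keeping a constant $\W$-distance from it, so no nonconstant orbit is relatively compact. Nevertheless, all regularized trajectories converge to $\delta_c$ in $\W$.
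\end{example}

\begin{example}
Let $A$ be single-valued, everywhere defined and monotone, with $|A_\mu(x)-A_\nu(y)|\le L(|x-y|+\W(\mu,\nu))$. Let $\Psi$ be the relative entropy with respect to $\mathcal N(0,I)$. The McKean--Vlasov equation
\[
d\xi_t=-\bigl(A_{\mu_t}(\xi_t)+\ep(t)\xi_t\bigr)\,dt+\sqrt{2\ep(t)}\,dB_t,\qquad\mu_t=\mathrm{law}(\xi_t),
\]
has Lipschitz coefficients and is therefore well posed. If $\Psi(\mu_{t_0})<+\infty$, the Fisher information of $\mu_t$ is locally integrable in time \cite[Section~7.4]{BKRS}, so $\mu$ solves \eqref{flow}. For $A_\mu=J(m_\mu-c)$, every measure with barycenter $c$ is a zero. The quadratic regularizer selects $\delta_c$, whereas the entropic one selects $\mathcal N(c,I)$.
\end{example}

\subsection{Examples of sharpness}

\begin{example}\label{exsharp}
Let $t_0=1$ and $\ep(t)=\alpha/t$. For $A_\mu(x)=Jx$, a Dirac solution $\delta_{x(t)}$ of \eqref{tik} has speed at least $|x(t)|=|x(1)|\,t^{-\alpha}$. So Theorem~\ref{main}(iii) is optimal for $\alpha\le1$.

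Let now $\alpha>1$, and let $\omega>0$ be any continuous function with $\omega(t)\to0$. We show that the speed need not be $O(\omega(t)/t)$. Choose $s_1\ge1$ and $s_{n+1}\ge s_n+2$ with $\omega(e^{s_n})\le4^{-n}$, and set
\[
p(s):=\tfrac12e^{-s}+\sum_{n\ge1}\bigl(2^{-n}-|s-s_n|\bigr)_+,\qquad x(t):=1+\int_0^{\log t}p,\qquad y(t):=\dot x(t)+\frac\alpha t\,x(t).
\]
Then $0<p\le1$ and $p'\le1$ a.e. The function $x$ increases strictly to a finite limit $x_\infty$, and $y(t)\to0$. Moreover,
\[
t^2\dot y(t)=p'(\log t)+(\alpha-1)p(\log t)-\alpha x(t)\le0\quad\text{for a.e. }t.
\]
Hence $M(x(t)):=-y(t)$, extended by constants on both sides, is a bounded continuous nondecreasing function on $\R$ with $M(x_\infty)=0$. The operator $A_\mu:=M$ satisfies all the hypotheses of \cite[Theorem~2.18]{BDL}, and $\mu_t=\delta_{x(t)}$ solves \eqref{tik}. Its speed is continuous, and $t|\mu'|(t)=p(\log t)\ge2^n\omega(t)$ at $t=e^{s_n}$.
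\end{example}

\begin{example}\label{extan}
The projection in Corollary~\ref{residual} cannot be omitted for general monotone operators. On $\mathcal P_2(\R^2)$, let $A_\mu(x):=Jx/\m(\mu)$ if $\mu=\mathcal N(0,s^2I)$ for some $s>0$, and $A_\mu:=0$ otherwise. Then $\dv(A_\mu\mu)=0$ for every $\mu$. By Lemma~\ref{derivative} for constant curves, \eqref{mono} holds with equality along every optimal coupling. Thus $A$ satisfies all the hypotheses of \cite[Theorem~2.18]{BDL} except demicontinuity. The curve $\mu_t=\mathcal N(0,\gamma(t)^{-2}I)$ solves \eqref{tik}, and $\|A_{\mu_t}\|_{L^2(\mu_t)^2}=1$ for all $t$.
\end{example}

\begin{example}\label{exanchor}
One might try to anchor Halpern's scheme at an arbitrary measure $\sigma$, by letting $\mu_{k+1}$ be the point at time $\alpha_k$ on a geodesic from $T\mu_k$ to $\sigma$. This can fail for every choice of $\alpha_k\in(0,1)$.

Let $d=2$ and $T\mu:=J_\#\mu$, an isometry that fixes $\delta_0$. Write $[x]:=\frac12(\delta_x+\delta_{-x})$, and take $\sigma:=[e]$ with $e=(1,0)$ and $\mu_0:=[x_0]$ with $x_0=(\frac12,\frac12)$. If $y_1\ne0$, the only geodesic from $[y]$ to $\sigma$ is $s\mapsto[(1-s)y+s\sgn(y_1)e]$. By induction, $\mu_k=[x_k]$, where both coordinates of $x_k$ are nonzero and
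\[
x_{k+1}=(1-\alpha_k)Jx_k+\alpha_k\sgn\bigl((Jx_k)_1\bigr)e .
\]
Since $J$ preserves the $\ell^1$ norm, $\|x_{k+1}\|_1=(1-\alpha_k)\|x_k\|_1+\alpha_k$, so $\|x_k\|_1=1$ for all $k$. Therefore $\W(\mu_k,T\mu_k)=\sqrt2\,|x_k|\ge1$ for all $k$, and the iterates stay away from the fixed points of $T$.
\end{example}

\end{document}
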